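\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\swapnumbers
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}[de]{Example}
\theoremstyle{plain}
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{theo}[de]{Theorem}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Le}{\mathcal{L}_{\varepsilon}}
\newcommand{\ie}{\iota_{\varepsilon}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{The local structure of semi-symmetric spaces\\ of arbitrary signature}
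\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pseudo-Riemannian manifold is semi-symmetric if $R(X,Y)\cdot R=0$. For positive definite metrics, Szab\'o found the local structure of these spaces in 1982. We prove a structure theorem for every signature, with no hypothesis on the Ricci tensor. On a dense open set the metric is locally a superposition of explicit cones over symmetric spaces, of metrics with the curvature of a surface, and of one metric whose Ricci operator has square zero. Cones now exist over simple symmetric spaces of any rank. We also determine which cones occur in complete analytic manifolds.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth pseudo-Riemannian manifold $(M,g)$ is \emph{semi-symmetric} if $R(X,Y)\cdot R=0$ for all tangent vectors $X,Y$. Equivalently, the curvature tensor at each point is that of a symmetric space, which may depend on the point. The study of these spaces goes back to \'E.~Cartan. For Riemannian metrics their structure is known.

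\begin{theo}\label{szabo}\cite{Sz1}
Near each point of a dense open subset, a Riemannian semi-symmetric space is a direct product of symmetric spaces, surfaces, cones over real space forms, K\"ahlerian cones over complex space forms, and spaces foliated by Euclidean leaves of codimension two.
\end{theo}

For indefinite metrics the literature contains partial results. Eriksson and Senovilla treated four-dimensional spacetimes \cite{ES}. Four-dimensional homogeneous spaces are studied in \cite{BBI,Ben1}. Benroummane \cite{Ben2} investigated the distributions determined by the Ricci operator, with the Lorentzian case in view. Manifolds with the curvature tensor of a fixed irreducible symmetric space are locally symmetric in Riemannian \cite{TV} and in Lorentzian signature \cite{CLPTV}. This fails for indecomposable models, see for instance \cite{GN}.

There are two obstacles to a general theorem. The parallel distributions that give the factors in Theorem \ref{szabo} may be degenerate and may meet each other. Moreover, the Riemannian way of recognising a symmetric factor is to prove $|\nabla R|^2=0$, and this no longer implies $\nabla R=0$. We overcome the second obstacle with a linear consequence of the Bianchi identity, which can be checked on a compact real form. For the first we replace the direct product by the following operation.

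\begin{de}
Let $(T,\delta)$ be a pseudo-Euclidean vector space and $U\subset T$ a subspace, possibly degenerate. A germ of a metric $g$ at $0\in T$ is {\bf carried by} $U$ if $g=\delta$ at $0$ and $g-\delta$ is the pull-back of a tensor field on $T/U^\perp$. If $g_0,\dots,g_s$ are carried by pairwise orthogonal subspaces $U_0,\dots,U_s$, their {\bf superposition} is
\[ g=\delta+\sum_{i=0}^s(g_i-\delta). \]
\end{de}

If the $U_i$ are non-degenerate, this is the direct product of the spaces $(U_i,g_i)$ and a flat space. In general the summands may share parallel null directions. We write $\rho$ for the Ricci operator. A metric is of \emph{surface type} if at each point it has the curvature tensor of the product of a flat space and a non-flat surface, where the surface is either real or holomorphic. In the holomorphic case one takes the real part of the metric.

\begin{theo}\label{main}
Let $(M,g)$ be a semi-symmetric space of any dimension and signature. At each point of a dense open subset, the germ of $g$ is isometric to a superposition of metrics $g_0,g_1,\dots,g_s$ such that
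\begin{enumerate}
\item $g_0$ is semi-symmetric and satisfies $\rho^2=0$;
\item each $g_i$ with $i\ge1$ is of surface type or is one of the cones of Definition \ref{conedef}.
\end{enumerate}
Conversely, every such superposition is semi-symmetric.
\end{theo}

The cones are given by one explicit formula and depend on finitely many constants. They include the simple symmetric spaces that are not surfaces, Szab\'o's cones, and their para-K\"ahler and holomorphic analogues. They also include null cones, which exist over all of those symmetric spaces.

The other two classes are described by their curvature, as is the last class in Theorem \ref{szabo}, and we do not list their members. The class of $g_0$ contains all vacuum spacetimes of Petrov type N \cite{ES}. The metric $g_0$ is flat whenever the curvature endomorphisms act completely reducibly at each point, which is automatic in the Riemannian case.

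The proof has two main steps. Proposition \ref{split} splits the metric, and Proposition \ref{coneprop} identifies the pieces. In the last section we apply the theorem to spaces with constant Ricci eigenvalues and to complete spaces.

\section{Proof of the result}

\subsection{Semi-symmetric curvature tensors}

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(X,Y)=g(\rho X,Y)=\tr R(\cdot,X)Y$. Adjoints with respect to $g$ are denoted by $*$.

Let $R$ be an algebraic curvature tensor on a pseudo-Euclidean space $(T,g)$, and let $\lk$ be the span of the $R(X,Y)$. The vectors annihilated by $\lk$ form the \emph{nullity}. Suppose that $\lk\cdot R=0$. Then $\lag=\lk\oplus T$ with $[X,Y]=-R(X,Y)$ is a Lie algebra with an involution, and its Killing form restricts to $-2\Ric$ on $T$.

If an endomorphism $p$ commutes with $\lk$, pair symmetry gives
\begin{equation}\label{adj}
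R(pX,Y)=R(X,p^*Y).
\end{equation}
Suppose also that $p=p^*$, and put $R'(X,Y)=R(pX,Y)$. The Bianchi identity for $X,Y,pW$ reads $pR(X,Y)W+R'(Y,W)X+R'(W,X)Y=0$. Its cyclic sum shows that $R'$ satisfies the Bianchi identity too. Therefore
\begin{equation}\label{centroid}
R(pX,Y)=pR(X,Y)\qquad\text{if } p=p^*.
\end{equation}
In particular, $R$ splits as a direct sum along every $\lk$-invariant orthogonal decomposition of $T$.

\begin{de}
A semi-symmetric curvature tensor on $V\neq0$ is {\bf simple} if $\rho$ is invertible and $V$ has no non-trivial $\lk$-invariant orthogonal decomposition.
\end{de}

The following is the pointwise form of a known fact about parallel Ricci tensors \cite{BB}.

\begin{lem}\label{fitting}
There is an invariant orthogonal decomposition $T=V_0\oplus V_1\oplus\dots\oplus V_s$ in which $V_0=\ker\rho^2$ and $V_1,\dots,V_s$ are simple.
\end{lem}
\begin{proof}
The operator $\rho$ is self-adjoint and commutes with $\lk$. Let $V_0$ be its generalised kernel, and decompose $V_0^\perp$ as far as possible. For $X,Y\in V_0$, the map $B=R(\cdot,X)Y$ on $V_0$ commutes with the nilpotent map $\rho|_{V_0}$, by \eqref{centroid}. Hence $g(\rho^2X,Y)=\tr(\rho B)=0$.
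\end{proof}

Now let $(V,g,R)$ be simple. The kernel of the Killing form of $\lag$ is an ideal contained in $\lk$. It acts trivially on $V$ and so vanishes. Thus $\lag$ is semisimple. A splitting of $\lag$ into ideals stable under the involution would split $V$ orthogonally. Hence the complexification $V^\cc$ has one simple summand or two conjugate ones.

The involution preserves a compact real form $\lk_c\oplus V_c$ of $\lag^\cc$ (see \cite{Hel}). With the metric $\la\cdot,\cdot\ra=\Ric$, the restriction of $R$ to $V_c$ is the curvature tensor of a Riemannian symmetric space of compact type with Einstein constant $1$. We call it the \emph{compact form}. Its irreducible factors correspond to the summands of $V^\cc$.

Let $(e_j)$ be an orthonormal basis of $V_c$. On $\so(V_c)$ put $\la A,B\ra=-\frac12\tr AB$, and define $X\wedge Y$ by $\la A,X\wedge Y\ra=\la AX,Y\ra$. Then $R(X,Y)=-\cR(X\wedge Y)$, where $\cR$ is positive semidefinite with image $\lk_c$. Write $\cR=\sum_l\la K_l,\cdot\ra K_l$ for a basis $(K_l)$ of $\lk_c$. The Einstein condition says $\sum K_l^2=-1$. For $B\in\so(V_c)$ the Bianchi identity gives $2\sum_jR(Y,e_j)Be_j=-\sum_jR(e_j,Be_j)Y$, that is,
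\begin{equation}\label{contr}
\sum_jR(Y,e_j)Be_j=-\sum_lK_lBK_lY=\cR(B)Y .
\end{equation}
This yields the standard Casimir identity
\begin{equation}\label{cas}
\sum_l\big|[K_l,B]\big|^2=2\la(1-\cR)B,B\ra .
\end{equation}
Thus $0\le\cR\le1$, and $\cR B=B$ if and only if $B$ commutes with $\lk_c$.

Let $E$ be the algebra of endomorphisms of $V$ commuting with $\lk$. Write $E=F\oplus E_-$ for its self-adjoint and skew parts. By \eqref{cas}, a skew endomorphism of $V_c$ that commutes with $\lk_c$ lies in $\lk_c$, so it is central in the commutant. The commutant of each irreducible factor of $V_c$ is therefore $\rr$ or $\cc$. It follows that $E$ is commutative, so $g$ and $\Ric$ define the same adjoints on $E$. It also follows that $E_-\subset\lk$ and that there are five possibilities:
\[
(F,E)=(\rr,\rr),\quad(\cc,\cc),\quad(\rr,\cc),\quad(\rr,\rr\oplus\rr),\quad(\cc,\cc\oplus\cc).
\]
We have $\rho\in F$ and, by \eqref{centroid}, $F\lk=\lk$. Each simple summand of $V^\cc$ has dimension $\dim_FV$.

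Choose $q\in F\otimes\cc$ with $q^2=\rho$. Conjugation by $q$ identifies the complex orthogonal algebras of $g$ and $\Ric$, and it fixes $\lk$ pointwise. In particular $\so(V)=\lk\oplus\lk^\perp$ with respect to the trace form. The next lemma is the algebraic core of the proof.

\begin{lem}\label{key}
Let $(V,g,R)$ be simple.
\begin{enumerate}
\item[(a)] If a linear map $\xi:V\to\lk^\perp$ satisfies $\cyc[R(X,Y),\xi_W]=0$, then $\xi=0$.
\item[(b)] If $\dim_FV\ge3$ and $S\in\operatorname{End}V$ satisfies $R(SX,Y)+R(X,SY)=0$, then $S\in E_-$.
\end{enumerate}
\end{lem}
\begin{proof}
Both statements concern linear equations. So we may complexify and then work with the compact form.

(a) Put $\tau=\sum_j\xi_{e_j}e_j$, and define $B_W\in\so(V_c)$ by $\la B_WX,Y\ra=\la\xi_XY-\xi_YX,W\ra$. For every skew $A$ we have
\begin{equation}\label{traces}
\sum_j\la B_{e_j}X,e_j\ra=\la\tau,X\ra,\qquad \sum_j\la\xi_{e_j}Ae_j,W\ra=\la B_W,A\ra .
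\end{equation}
Set $W=e_j$ in the hypothesis, apply it to $e_j$ and sum over $j$. By \eqref{contr} and $\cR(\xi_X)=0$ the result is
\[ \xi_XY-\xi_YX=R(X,Y)\tau-\sum_j\xi_{e_j}R(X,Y)e_j . \]
By \eqref{traces} this means $B_W=\cR(B_W-\tau\wedge W)$. In particular $B_W\in\lk_c$. Since $\cR$ is invertible on $\lk_c$, we obtain
\[ \sum_j\la(\cR^{-1}-1)B_{e_j},B_{e_j}\ra=-\sum_j\la\tau\wedge e_j,B_{e_j}\ra=-|\tau|^2 . \]
The left side is non-negative. Hence $\tau=0$ and $\cR B_W=B_W$, so every $B_W$ commutes with $\lk_c$.

Finally, use the identity
\[ 2\la\xi_WX,Y\ra=\la B_YW,X\ra-\la B_WX,Y\ra+\la B_XY,W\ra . \]
Put $X=e_j$ and $Y=Ae_j$ with $A\in\lk_c$, and sum over $j$. The left side vanishes because $\xi_W\perp\lk_c$. Therefore
\[ \la B_W,A\ra=-\sum_j\la B_{e_j}W,Ae_j\ra=\sum_j\la B_{e_j}AW,e_j\ra=\la\tau,AW\ra=0 . \]
So all $B_W$ vanish, and then $\xi=0$.

(b) Write $S=P+C$ with $P$ symmetric and $C$ skew. The hypothesis says $(KP+PK)+[K,C]=0$ for all $K\in\lk_c$. From $\sum K_l^2=-1$ we get $\sum_l\tr\big((K_lP+PK_l)[K_l,C]\big)=0$, so the two terms vanish separately. Thus $C$ commutes with $\lk_c$, while $P$ anticommutes with it. Then $P$ both commutes and anticommutes with $[\lk_c,\lk_c]$, so it annihilates $[\lk_c,\lk_c]V_c$. This space is all of $V_c$, since an abelian algebra cannot act irreducibly in dimension at least three.
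\end{proof}

For the rest of this subsection let $\dim_FV\ge3$. Each common eigenspace of $E$ in $V^\cc$ is a simple summand or one of two dual halves of a summand. It thus has dimension at least two. For a linear map $\phi:V\to E$ it follows that
\begin{equation}\label{rank}
\phi(X)Y=\phi(Y)X\ \text{ for all }X,Y\quad\Longrightarrow\quad\phi=0 .
\end{equation}
Let $\tr_E$ be the trace of the real algebra $E$, and give $E$ the scalar product $(p,q)=\tr_E(pq^*)$. Define $h:V\times V\to E$ by $\tr_E(p\,h(X,Y))=g(pX,Y)$ for all $p\in E$. Then $h$ is $E$-linear in $X$, and $h(Y,X)=h(X,Y)^*$. Put
\[
\omega(X,Y)=h(X,Y)-h(Y,X),\qquad Q(X,Y)W=h(W,Y)X-h(W,X)Y,\qquad R^1=Q+\omega .
\]
If $E=F$, then $\omega=0$ and $R^1$ is a curvature tensor of constant sectional curvature over $F$. Otherwise $R^1$ has constant holomorphic or para-holomorphic sectional curvature.

\begin{lem}\label{gauss}
Let $c:E\to E$ be $\rr$-linear and self-adjoint. Suppose that for all $X,Y$ the map
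\[ W\longmapsto c(h(W,Y))X-c(h(W,X))Y \]
lies in $\lk$. Then $c$ is multiplication by an element of $F$, and either $c=0$ or $R\in FR^1$.
\end{lem}
\begin{proof}
The displayed map commutes with each $p\in E$. Apply \eqref{rank} to $\phi=(c\circ p-p\circ c)(h(W,\cdot))$. As the values of $h$ span $E$, we see that $c$ is $E$-linear. Being self-adjoint, it lies in $F$.

If $c\ne0$, then all $Q(X,Y)$ lie in $\lk$. On a simple summand of $V^\cc$ these span the orthogonal algebra if $E=F$, and the general linear algebra of one half otherwise. So each factor of the compact form has $\lk_c=\so(n)$ or $\mathfrak{u}(m)$ in the standard representation. Up to a scalar, $R^1$ is the only invariant curvature tensor with values in such an algebra.
\end{proof}

\subsection{Splitting the metric}

We begin with the easy direction.

\begin{lem}\label{converse}
A superposition of semi-symmetric metrics is semi-symmetric.
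\end{lem}
\begin{proof}
Write $g_i=\delta(G_i\cdot,\cdot)$ and $g=\delta(G\cdot,\cdot)$. The map $G_i-1$ has image in $U_i$ and annihilates $U_i^\perp$. Hence $G$ preserves $U_i$ and agrees there with $G_i$. The Christoffel map of $g_i$ is $\Gamma_i=G_i^{-1}C_i$, where $C_i(X,Y)$ is linear in the first derivatives of $g_i$. The map $C_i$ takes values in $U_i$ and vanishes if $X$ or $Y$ lies in $U_i^\perp$. Thus $\Gamma=G^{-1}\sum C_i=\sum\Gamma_i$, and $\Gamma_i(X,\Gamma_j(Y,W))=0$ for $i\ne j$.

It follows that $R=\sum R_i$, where the curvature $R_i$ of $g_i$ takes values in $U_i$ and vanishes if any argument lies in $U_i^\perp$. So $R_i(X,Y)\cdot R_j=0$ for $i\neq j$, and $R(X,Y)\cdot R=\sum R_i(X,Y)\cdot R_i=0$.
\end{proof}

Next we make the decomposition of Lemma \ref{fitting} smooth. We write $R_i$ for the part of $R$ on $V_i$.

\begin{lem}\label{regular}
Near each point of a dense open subset of a semi-symmetric space, the $V_i$ are smooth subbundles. Moreover, each $V_i$ with $i\ge1$ has an isometric trivialisation in which $R_i=\lambda R^0$, where $R^0$ is a fixed simple tensor and $\lambda$ is a smooth function with values in $F\setminus\{0\}$.
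\end{lem}
\begin{proof}
The rank of $\rho^2$ is locally constant on a dense open set. There $V_0$ and $V_0^\perp$ are smooth. On $V_0^\perp$ the tensor $\rho^{-1}R$ is semi-symmetric and has Ricci tensor $g$. It is thus determined up to isometry by a semisimple Lie algebra with involution, and in each dimension there are only finitely many of these \cite{Ber}.

So in an orthonormal frame $\rho^{-1}R$ takes values in finitely many orbits of the orthogonal group. The orbits are locally closed submanifolds. Hence, near each point of a dense open set, the values lie in a single orbit, and a smooth change of frame makes $\rho^{-1}R$ constant. Its simple summands are the $V_i$, and we take $\lambda=\rho|_{V_i}$.
\end{proof}

The next lemma adapts Szab\'o's construction of parallel distributions \cite{Sz1}; compare \cite{Ben2}. We regard curvature tensors as $\so(TM)$-valued two-forms.

\begin{lem}\label{hull}
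Let $TM=V\oplus V^\perp$ and $R=R'+R''$, with algebraic curvature tensors $R'$ on $V$ and $R''$ on $V^\perp$. Suppose that $R'$ has no nullity in $V$. Then:
\begin{enumerate}
\item[(a)] $\nabla_v$ preserves $V$ for all $v\in V^\perp$, and $d^\nabla R'=d^\nabla R''=0$.
\item[(b)] The $R''(X,Y)$ annihilate all iterated covariant derivatives of sections of $V$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Write $\nabla=D+b$, where $D$ preserves $V$ and $V^\perp$ and $b_X$ exchanges them. The second Bianchi identity splits into
\[ d^DR'=0,\qquad d^DR''=0,\qquad\cyc[b_X,R(Y,W)]=0 . \]
Take $X\in V^\perp$ and $Y,W\in V$. Then $R'(Y,W)b_XV^\perp=0$, so $b_X=0$. Next take $X\in V$ and $Y,W\in V^\perp$. Then $[b_X,R''(Y,W)]=0$. So this bracket vanishes for all arguments, and $d^\nabla R''=d^DR''=0$. Hence also $d^\nabla R'=0$.

(b) Let $\cS^0$ be the module of sections of $V$. Let $\cS^{m+1}$ be generated by $\cS^m$ and the $\nabla_Xs$ with $X\in\cS^0$ and $s\in\cS^m$. We claim that $\nabla_v\cS^m\subset\cS^m$ for all sections $v$ of $V^\perp$. For $m=0$ this is (a). If it holds for $m$, then $\nabla_Y\cS^m\subset\cS^{m+1}$ for every $Y$. Since $R(v,X)=0$, we then have
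\[ \nabla_v\nabla_Xs=\nabla_X\nabla_vs+\nabla_{[v,X]}s\in\cS^{m+1}. \]
This proves the claim, and so $\bigcup\cS^m$ contains all iterated derivatives.

If $R''(\cdot,\cdot)s$ vanishes identically, then $d^\nabla R''=0$ gives $\cyc R''(Y,W)\nabla_Xs=0$. For $X\in V$ only the term $R''(Y,W)\nabla_Xs$ remains. By induction, $R''$ annihilates every $\cS^m$.
\end{proof}

The following proposition takes the place of the de Rham--Wu theorem \cite{Wu}. It does not assume semi-symmetry. The proof uses Cartan's structure equations in a radial frame.

\begin{prop}\label{split}
Let $\cP_0,\dots,\cP_s\subset TM$ be pairwise orthogonal parallel subbundles. Suppose that $R=\sum R_i$, where $R_i$ is a field of algebraic curvature tensors with $\im R_i(X,Y)\subset\cP_i$ and $d^\nabla R_i=0$. Then, in normal coordinates at any point $o$, the metric $g$ is a superposition of metrics $g_i$ carried by $U_i=(\cP_i)_o$, with the following properties.
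\begin{enumerate}
\item The coordinates are normal for each $g_i$.
\item There is a bundle isometry $(TM,g)\to(TM,g_i)$ which takes $R_i$ to the curvature of $g_i$, and under which the two Levi-Civita connections agree on sections of $\cP_i$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $T=T_oM$ and $\delta=g_o$. Let $x$ be the $T$-valued normal coordinate and $\varepsilon$ the Euler field. Trivialise $TM$ by parallel transport along rays, so that $\cP_i$ becomes the constant subspace $U_i$. Let $\theta$ be the resulting $T$-valued coframe and $A$ the connection form. Let $\Omega_i$ be the matrix of $R_i$. We have $A(\varepsilon)=0$ and $\theta(\varepsilon)=x$, so the structure equations give
\[ \Le A=\sum\ie\Omega_i,\qquad\Le\theta=dx+Ax . \]
On forms of positive degree the Lie derivative $\Le$ has the inverse $\int_0^1m_t^*(\cdot)\,dt/t$, where $m_t(x)=tx$. Define $A_i$ and $\theta_i$ by
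\[ \Le A_i=\ie\Omega_i,\qquad\Le\theta_i=A_ix . \]
Then $A=\sum A_i$ and $\theta=dx+\sum\theta_i$. The forms $A_i$ and $\theta_i$ vanish at $0$ and on $\varepsilon$. The values of $\theta_i$ lie in $U_i$. Those of $A_i$ and $\Omega_i$ are skew maps with image in $U_i$, so they annihilate $U_i^\perp$. All products of these forms with different indices therefore vanish.

In particular, $d^\nabla R_i=0$ becomes $d\Omega_i+A_i\wedge\Omega_i-\Omega_i\wedge A_i=0$. Consequently
\[ \Le\Omega_i=d\ie\Omega_i+A_i\wedge\ie\Omega_i+\ie\Omega_i\wedge A_i=\Le(dA_i+A_i\wedge A_i), \]
and so $\Omega_i=dA_i+A_i\wedge A_i$. Next,
\begin{align*}
\Le(d\theta_i+A_i\wedge\theta)&=d(A_ix)+\ie\Omega_i\wedge\theta+A_i\wedge(dx+A_ix)\\
&=\Omega_ix+\ie\Omega_i\wedge\theta=\ie(\Omega_i\wedge\theta)=0,
\end{align*}
by the first Bianchi identity for $R_i$. Hence $d\theta_i+A_i\wedge(dx+\theta_i)=0$.

Put $g_i=\delta(dx+\theta_i,dx+\theta_i)$. We have shown that $g_i$ has connection form $A_i$ and curvature form $\Omega_i$. Property 1 follows from $A_i(\varepsilon)=0$ and $\theta_i(\varepsilon)=0$. The isometry in property 2 is $(dx+\theta_i)^{-1}\circ\theta$. Here we use that the two coframes differ by a form with values in $U_i^\perp$, on which $R_i$ vanishes, and that $A=A_i$ on $U_i$. Since $\delta(\theta_i,\theta_j)=0$ for $i\ne j$, we have $g-\delta=\sum(g_i-\delta)$.

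It remains to show that $g_i$ is carried by $U_i$. Let $v\in U_i^\perp$. As $A_iv=0$, the vector field $\tilde v$ with $(dx+\theta_i)(\tilde v)=v$ is parallel for $g_i$. Along a ray $t\mapsto tx$, both $t\tilde v$ and $t\partial_v$ are Jacobi fields with the same initial data. So $\tilde v=\partial_v$. Thus $\partial_v$ is a Killing field of $g_i$, and $g_i(\partial_v,\cdot)=\delta(v,\cdot)$. This says that $g_i-\delta$ descends to $T/U_i^\perp$.
\end{proof}

\subsection{Cones}

Fix a simple tensor $R^0$ on $V$ with $\dim_FV\ge3$, together with its $E$, $F$, $\omega$ and $R^1$. Let $\kappa\in F$, and assume that
\[ \kappa=0\qquad\text{or}\qquad R^0\in FR^1 . \]
Let $(N,g_N)$ be a locally symmetric space with curvature tensor $R^0+\kappa R^1$, on which $E$ acts by parallel endomorphisms as it does on $V$. If $\kappa\ne0$, then $N$ may be flat. The form $\omega$ defines a parallel $E_-$-valued two-form $\omega_N$. Shrinking $N$ if necessary, choose an $E_-$-valued one-form $\eta$ with $d\eta=\omega_N$. Adjoints of maps with values in $E$ are denoted by $\dagger$.

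\begin{de}\label{conedef}
Let $(L,\la\cdot,\cdot\ra)$ be a pseudo-Euclidean space with coordinate $x$. Let $z:L\to E$ be an affine map whose linear part $\zeta$ satisfies $\zeta\zeta^\dagger=\kappa$. The {\bf cone} with these data is the metric
\begin{equation}\label{cone}
g=\big\la dx-\zeta^\dagger(z\eta),\;dx-\zeta^\dagger(z\eta)\big\ra+g_N(z\,\cdot,z\,\cdot)
\end{equation}
on $N\times\{x\in L\mid z(x)\text{ is invertible}\}$.
\end{de}

\begin{ex}
If $z$ is constant, the cone is the product of a simple symmetric space and a flat space.

If $\kappa\ne0$, then $\ker\zeta$ splits off as a flat factor, and the other factor is
\[ \big(\kappa^{-1}(dz-\kappa z\eta),\,dz-\kappa z\eta\big)+g_N(z\,\cdot,z\,\cdot). \]
For $(F,E)=(\rr,\rr)$ and $(\rr,\cc)$ these are the real and K\"ahlerian cones of \cite{Sz1}, now in any signature. The other three cases are their holomorphic and para-K\"ahler analogues.

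For any $R^0$ we may take $\kappa=0$ and $L=E\oplus E$, with coordinates $z,w$ and metric $2(dz,dw)$. This gives the \emph{null cone}
\[ 2(dz,\,dw-z\eta)+g_N(z\,\cdot,z\,\cdot). \]
For $E=\rr$ it is the warped product $2\,dz\,dw+z^2g_N$. The holonomy of such warped products is studied in \cite{ACL}.
\end{ex}

\begin{prop}\label{coneprop}
Let $TM=V\oplus V^\perp$, where $V^\perp$ is the nullity. Suppose that $V$ has an isometric trivialisation in which $R=\lambda R^0$, with $R^0$ simple, $\dim_FV\ge3$ and $\lambda:M\to F\setminus\{0\}$. Then $M$ is locally a cone. Conversely, the curvature of the cone \eqref{cone} has this form with $\lambda=(zz^*)^{-1}$. In particular, cones are semi-symmetric.
\end{prop}
\begin{proof}
We work near a point $o$ and rescale $R^0$ so that $\lambda(o)=1$. Let $e$ and $f$ be the projections onto $V$ and $V^\perp$, regarded as one-forms. Write $\nabla=D+\beta-\beta^*$, where $D$ preserves both bundles and $\beta_X:V^\perp\to V$. We also write $D$ for $d^D$. Below, $X,Y,W\in V$ and $v\in V^\perp$.

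\medskip\noindent\emph{Step 1: The Bianchi identity.}
By Lemma \ref{hull} and its proof, $\beta_v=0$ and $d^DR=0$. Since $\nabla$ is torsion-free,
\[ De=-\beta\wedge f,\qquad Df=\beta^*\wedge e . \]
Put $S_vX=\beta_Xv$. Then $De(X,Y)=0$ and $De(v,X)=S_vX$, so $d^DR=0$ gives
\begin{equation}\label{bianchi}
\cyc(D_XR)(Y,W)=0,\qquad(D_vR)(X,Y)+R(S_vX,Y)+R(X,S_vY)=0 .
\end{equation}
Let $\xi$ be the $\lk^\perp$-part of the connection form of $D$ on $V$, and let $\mu=\lambda^{-1}d\lambda$. For any tangent vector $u$ we have $D_uR=\mu(u)R+\xi_u\cdot R$. The $\lk^\perp$-part of $(D_uR)(X,Y)$ is $[\xi_u,R(X,Y)]$.

Take $\lk^\perp$-parts in \eqref{bianchi}. The first equation gives $\xi_X=0$, by Lemma \ref{key}(a). The second gives $\xi_v\in E_-\cap\lk^\perp=0$. So $D$ is a $\lk$-connection on $V$, and $R^0$, $E$ and $h$ are $D$-parallel.

The first equation now reads $\cyc\mu(X)R(Y,W)=0$. Let $V'$ be a simple summand of $V^\cc$, and let $\mu'$ be the scalar one-form by which $\mu$ acts on $V'$. If there is a second summand, then $\mu'$ vanishes on it, as one sees by taking $Y,W\in V'$. On $V'$, contracting twice as in Schur's lemma gives $(\dim V'-2)\mu'=0$. Hence $\mu|_V=0$.

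The second equation and Lemma \ref{key}(b) give $S_v+\frac12\mu(v)\in E_-$. So there is a bundle map $a:V^\perp\to E$ such that, with $\alpha=a\circ f$,
\begin{equation}\label{beta}
\beta_Xv=a(v)X,\qquad\beta_X^*Y=a^\dagger h(Y,X),\qquad\lambda^{-1}d\lambda=-(\alpha+\alpha^*).
\end{equation}

\noindent\emph{Step 2: The structure equations.}
We write $\omega_e$ and $Q_e$ for the two-forms $\omega(e\cdot,e\cdot)$ and $Q(e\cdot,e\cdot)$. The torsion equations become
\begin{equation}\label{tors}
De=\alpha\wedge e,\qquad Df=-a^\dagger\omega_e .
\end{equation}
The curvature of $\nabla$ has the blocks $R^D-\beta\wedge\beta^*$ on $V$, $R^D-\beta^*\wedge\beta$ on $V^\perp$, and $D\beta$ from $V^\perp$ to $V$. The last two vanish. The equation $D\beta=0$ says $\big((Da)(v)+a(v)\alpha\big)\wedge e=0$, and \eqref{rank} applies to it. On $V$, both $R$ and $R^D$ take values in $\lk$, hence so does $\beta\wedge\beta^*$. This is the hypothesis of Lemma \ref{gauss} for $c=aa^\dagger$. Therefore $c$ is a function with values in $F$, it vanishes unless $R^0\in FR^1$, and
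\begin{equation}\label{curv}
Da=-\alpha\otimes a,\qquad R^D|_{V^\perp}=-a^\dagger\omega_e\,a,\qquad R^D|_V=R+cQ_e .
\end{equation}
Since $E$ is commutative, \eqref{tors} and \eqref{curv} imply
\[ dc=-(\alpha+\alpha^*)c,\qquad d\omega_e=(\alpha+\alpha^*)\wedge\omega_e,\qquad d\alpha=-c\,\omega_e . \]
By \eqref{beta}, $\kappa=c/\lambda$ is constant and $\hat\omega=\lambda\omega_e$ is closed.

By \eqref{tors}, $V^\perp=\ker e$ is integrable. Let $\pi:M\to N$ be the projection onto a local leaf space. The closed form $\hat\omega$ annihilates $V^\perp$, so $\hat\omega=d\eta$ for an $E_-$-valued one-form $\eta$ pulled back from $N$. Now $\alpha+\kappa\eta$ is closed. Hence there is a function $z$ with values in the units of $E$ such that
\[ z^{-1}dz=\alpha+\kappa\eta,\qquad z(o)=1 . \]
By \eqref{beta}, $\lambda zz^*=1$.

\medskip\noindent\emph{Step 3: The leaf space.}
On $V$ consider the metric connection $D^N=D+\kappa\eta$ and the form $e_N=z^{-1}e$. Then $D^Ne_N=0$ and $\hat\omega=\omega(e_N\cdot,e_N\cdot)$. By \eqref{adj} and \eqref{curv}, the curvature of $D^N$ is
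\[ R+cQ_e+\kappa\hat\omega=(R^0+\kappa R^1)(e_N\cdot,e_N\cdot). \]
It annihilates $V^\perp$, so $(V,D^N)$ and its parallel tensors are pulled back from $N$. So is $e_N$, because it is $D^N$-closed and annihilates $V^\perp$. On $N$, the form $e_N$ identifies this bundle with $TN$. This defines a metric $g_N$ whose Levi-Civita connection is $D^N$. Its curvature $R^0+\kappa R^1$ is parallel, and $\omega_N=\hat\omega$. Finally, $g(e,e)=g_N(z\,\cdot,z\,\cdot)$.

\medskip\noindent\emph{Step 4: The nullity.}
Put $\zeta=za$. Then $\zeta\zeta^\dagger=\kappa$ and $D\zeta=\kappa\eta\otimes\zeta$. The connection $D'=D+\zeta^\dagger\eta\zeta$ on $V^\perp$ is metric and satisfies $D'\zeta=0$. Since $\eta\wedge\eta=0$, we have $R^D=R^{D'}-\zeta^\dagger\hat\omega\zeta$. But $\zeta^\dagger\hat\omega\zeta=a^\dagger\omega_ea$, so \eqref{curv} shows that $D'$ is flat. Use $D'$ to trivialise $V^\perp$, with fibre $L$. Then $\zeta$ is constant.

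The form $\varphi=f+\zeta^\dagger(z\eta)$ satisfies
\[ d\varphi=Df+\zeta^\dagger\big(\eta\wedge z\alpha+dz\wedge\eta+z\hat\omega\big)=0, \]
because $Df=-\zeta^\dagger(z\hat\omega)$ and $dz\wedge\eta=z\alpha\wedge\eta$. So $\varphi=dx$ for a map $x:M\to L$. Moreover $\zeta\,dx=z\alpha+\kappa z\eta=dz$, so $z$ is an affine function of $x$ with linear part $\zeta$. The map $(\pi,x)$ is a local diffeomorphism, and $g=g(f,f)+g(e,e)$ is the metric \eqref{cone}.

\medskip\noindent\emph{Step 5: The converse.}
Given a cone, let $\pi$ be the projection onto $N$, and put
\[ e=z\,d\pi,\qquad f=dx-\zeta^\dagger(z\eta),\qquad a=z^{-1}\zeta . \]
Then $e+f$ is an isometry from $TM$ onto $\pi^*TN\oplus L$. Let $D$ be $\pi^*\nabla^N-\kappa\eta$ on the first summand and $d-\zeta^\dagger\eta\zeta$ on the second. We find
\[ \alpha=z^{-1}dz-\kappa\eta,\qquad D\zeta=\kappa\eta\otimes\zeta,\qquad Df=-\zeta^\dagger(z\omega_N),\qquad R^D|_L=-\zeta^\dagger\omega_N\zeta . \]
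These give \eqref{tors} and the first two equations of \eqref{curv}. Define $\beta$ by \eqref{beta}. Then $D+\beta-\beta^*$ is metric and torsion-free, and only the first block of its curvature can be non-zero. As $aa^\dagger=\kappa(zz^*)^{-1}$, that block is
\[ (R^0+\kappa R^1-\kappa\omega-\kappa Q)(d\pi\,\cdot,d\pi\,\cdot)=(zz^*)^{-1}R^0(e\cdot,e\cdot). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Work on the dense open set of Lemma \ref{regular}. For $i\ge1$, let $\cP_i$ be the pointwise span of the sections of $V_i$ and all their iterated covariant derivatives. Its rank is lower semicontinuous, hence locally constant on a dense open subset. There $\cP_i$ is the smallest parallel subbundle containing $V_i$.

Apply Lemma \ref{hull} to $V=V_i$. It gives $d^\nabla R_i=0$, and by subtraction also $d^\nabla R_0=0$. It further shows that $R_j$ annihilates $\cP_i$ for $j\ne i$. So the image of $R_j$ lies in the parallel bundle $\cP_i^\perp$. For $j\ge1$ this image is $V_j$, whence $\cP_j\perp\cP_i$. The image of $R_0$ lies in $\cP_0=(\cP_1+\dots+\cP_s)^\perp$.

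Proposition \ref{split} now writes $g$ as a superposition of metrics $g_i$ with curvature $R_i$. The metric $g_0$ is semi-symmetric with $\rho^2=0$. For $i\ge1$, the metric $g_i$ is of surface type if $\dim_FV_i=2$. Otherwise it is a cone, by Proposition \ref{coneprop}. The converse follows from Proposition \ref{coneprop} and Lemma \ref{converse}.
\end{proof}

\section{Consequences}

Throughout this section $M$ is semi-symmetric, and the $g_i$ are the metrics constructed in the proof of Theorem \ref{main}. We first give conditions that exclude the features peculiar to indefinite metrics.

\begin{cor}\leavevmode
\begin{enumerate}
\item If $\lk$ acts completely reducibly at each point, then $g_0$ is flat.
\item If the nullity is definite or zero at each point, then the superposition is a direct product, and every cone in it has $\kappa\ne0$ or constant $z$.
\end{enumerate}
\end{cor}
\begin{proof}
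1. The ideal $\mathfrak n=[\lag,\operatorname{rad}\lag]$ is stable under the involution and acts nilpotently on $\lag$. By complete reducibility $\mathfrak n\cap\lk=0$. So $\mathfrak n\subset T$ and $[T,\mathfrak n]=0$, which means that $\mathfrak n$ lies in the nullity. It also lies in $[\lag,\lag]\cap T=\lk T$, and $T$ is the orthogonal direct sum of $\lk T$ and the nullity. Thus $\mathfrak n=0$, and $\lag$ is reductive. It follows that $\ker\rho$ is the nullity. As the nullity is non-degenerate, it equals $\ker\rho^2$, so $R_0=0$.

2. For $i\ge1$, the space $\cP_i\cap V_i^\perp$ lies in the nullity, by Lemma \ref{hull}(b). Hence all $\cP_i$ are non-degenerate. For a cone, $\im a^\dagger\subset\cP_i\cap V_i^\perp$ by \eqref{beta}. If $\kappa=0$, this image is totally null, so $a=0$.
\end{proof}

For Riemannian metrics both parts apply, and we recover Theorem \ref{szabo}. The next corollary extends the rigidity results of \cite{TV,CLPTV} to every signature, and it allows an arbitrary second factor in the model.

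\begin{cor}
If the eigenvalues of $\rho$ are constant, then on a dense open set every $V_i$ with $i\ge1$ and $\dim_FV_i\ge3$ is tangent to a locally symmetric local direct factor of $M$.

In particular, let $S$ be a simple symmetric space with $\dim_FS\ge3$, and let $S'$ be any pseudo-Riemannian symmetric space. If $M$ has the curvature tensor of $S\times S'$ at each point, then $S$ is a local direct factor of $M$ near every point.
\end{cor}
\begin{proof}
Let $\rho^0\in F\subset\cc$ be the Ricci operator of $R^0$ for the cone $g_i$. Then $\rho^0/(zz^*)$ is an eigenvalue of $\rho$, so $zz^*$ is a non-zero constant. For each homomorphism $\chi:E\to\cc$, the product of the affine functions $\chi(z)$ and $\chi(z^*)$ is then a non-zero constant. So both are constant, and hence so is $z$. Thus $V_i$ and $R_i$ are parallel for $g_i$. By Proposition \ref{split} they are parallel for $g$, and the local de Rham--Wu theorem applies.

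In the second statement, $R$ is constant in suitable local frames. So the $V_i$ and $R_i$ are smooth near every point. Being parallel on a dense set, those belonging to $S$ are parallel everywhere.
\end{proof}

Szab\'o's global theory \cite{Sz2} concerns complete Riemannian spaces. A Riemannian cone with non-constant $z$ has unbounded curvature at its vertex. In indefinite signature a cone need not have a vertex.

\begin{cor}
If $M$ is real analytic and geodesically complete, then for every cone among the $g_i$ the map $z$ is invertible on all of $L$. In particular $\kappa=0$, and $z$ is constant unless $E=\cc$ or $E=\cc\oplus\cc$.

Conversely, if $N$ is a symmetric space, $\eta$ is defined on all of $N$, and $z$ is invertible on all of $L$, then the cone is geodesically complete.
\end{cor}
\begin{proof}
Let the centre of the normal coordinates be the point $(y,x)$ of the cone $g_i$. The leaf $\{y\}\times L$ is totally geodesic and carries the metric of $L$. So $t\mapsto(y,x+tv)$ is a geodesic of $g_i$ for each $v\in L$. By Proposition \ref{split}, for small $t$ it is also a geodesic $\gamma$ of $g$.

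Let $\Delta_t$ be the characteristic polynomial of $\rho$ at $\gamma(t)$. It is monic of degree $n=\dim M$, and it depends analytically on $t\in\rr$. Let $P(t)=zz^*(x+tv)$, a polynomial in $t$. The function $P(t)^n\Delta_t(\rho^0/P(t))$ is analytic on $\rr$. It vanishes for small $t$, hence identically. At a real zero of $P$ it would equal $(\rho^0)^n\ne0$. So $z$ is invertible everywhere. If $\kappa\neq0$, then $z$ is onto, which is now impossible. An affine subspace of $\rr$ or $\rr\oplus\rr$ consisting of units is a point. This proves the first part.

For the converse, again $\kappa=0$. Let $(y(t),x(t))$ be a geodesic, and denote the two components of its velocity by $e=z\dot y$ and $f$. In the notation of Step 5 of the proof of Proposition \ref{coneprop}, the geodesic equations are
\[ D_te+z^{-1}\dot z\,e=0,\qquad D_tf=a^\dagger h(e,e). \]
We have $\dot z=\zeta f$, $D\zeta=0$ and $\zeta a^\dagger=0$. So $z(t)$ is affine in $t$. It extends to all $t\in\rr$ with values in $z(L)$, hence invertibly. The first equation says that $z^2\dot y$ is parallel along $y$. Thus $y$ has a prescribed velocity in a parallel frame. In a symmetric space such a curve exists for all $t$, since it is the projection of a curve in the transvection group with prescribed logarithmic derivative. The second equation is then linear in $f$, and $x$ is found by integrating $\dot x=f+\zeta^\dagger(z\eta(\dot y))$.
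\end{proof}

\begin{ex}
Let $N$ be an irreducible Hermitian symmetric space of non-compact type and complex dimension at least two. Write its K\"ahler form as $g_N(J\cdot,\cdot)=d\sigma$. Then $E=\cc$, and we may take $\eta=-i\sigma$. Let $L=\rr^2$ with the metric $2\,du\,dv$, and let $z=u+i$. The cone is
\[ g=2\,du\,(dv-2\sigma)+(1+u^2)\,g_N . \]
This metric is complete, analytic and semi-symmetric. Its scalar curvature is a non-zero multiple of $(1+u^2)^{-1}$, so it is nowhere locally symmetric. Completeness therefore does not force the simple summands of the curvature to be parallel, even when they have higher rank.
\end{ex}

\end{document}
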